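# A Short Proof of the Module Theorem for Disjunctive Stable Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Dividing a program into modules is most useful when the meaning of the whole is determined by the meanings of the parts. For disjunctive logic programs under stable-model semantics, this is guaranteed by the module theorem of Janhunen, Oikarinen, Tompits, and Woltran. In this paper, we derive that theorem directly from the definition of a stable model, covering input atoms, hidden atoms, and shared disjunctive rules. Earlier proofs move a failure of stability into a single module, by means of loop formulas or a splitting lemma. We observe instead that, if both modules are stable, any such failure involves an output atom of each. In a minimal failure these two atoms depend positively on each other, which is exactly what the hypothesis of the theorem forbids. The argument uses no external results.

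## 1. Introduction

Large programs are usually assembled from modules that communicate through declared inputs and outputs. To reason about such a program one module at a time, its semantics has to be *compositional*. In *answer-set programming*, where the meaning of a program is its set of stable models (Gelfond & Lifschitz, 1988, 1991), compositionality can fail. For example, two modules may each derive an atom from the output of the other, although neither atom is derivable in their union.

The *module theorem* says that, for modules with matching interfaces, positive recursion of this kind is the only obstacle. Building on the architecture of Gaifman and Shapiro (1989), it was established by Oikarinen and Janhunen (2008) for normal and SMODELS programs. Janhunen, Oikarinen, Tompits, and Woltran (2009, Theorem 5.7) proved it for disjunctive modules, which they call *DLP-functions*. Their proof rests on the characterization of stable models by completion and loop formulas (Lee & Lifschitz, 2003). A second route, due to Babb and Lee (2012), goes through *symmetric splitting* (Ferraris, Lee, Lifschitz, & Palla, 2009; Harrison & Lifschitz, 2016).

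Our goal is a simpler proof of the theorem for DLP-functions, under its original hypotheses. Both routes above rely on confining every strongly connected component of the positive dependency graph to one module. We avoid this by reading the definition of stability as follows: *atoms cannot be removed from a stable model, keeping its reduct satisfied, unless an input atom is among them.* Suppose that a set of non-input atoms can be removed from the union of two compatible stable models. It must contain an input of one module, which is then an output of the other. For the same reason it contains an output of the first module as well. It remains to recall that the atoms of a minimal removable set all depend on each other. This fact is known from the theory of unfounded sets (Gebser, Lee, & Lierler, 2011), and we prove it in a few lines.

**Structure and Preview of Results** Sections 2 and 3 recall the syntax and semantics of DLP-functions. Our only lemma, Lemma 3.2, restates the definition of a stable model in the form just described. Section 4 proves the module theorem and notes that the harder inclusion needs only part of the hypotheses. Section 5 compares the argument with earlier proofs, and Section 6 concludes.

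## 2. DLP-Functions and Their Joins

All definitions in this paper are those of Janhunen et al. (2009), up to wording. A *disjunctive rule* has the form $A \leftarrow B, {\sim}C$, where the *head* $A$, the *positive body* $B$, and the *negative body* $C$ are finite, possibly empty, sets of propositional atoms. We say that one set *meets* another if their intersection is non-empty.

**Definition 2.1** *A DLP-function $\Pi = \langle R, I, O, H\rangle$ consists of a finite set $R$ of disjunctive rules and pairwise disjoint sets $I$, $O$, and $H$ of input, output, and hidden atoms. All atoms of $R$ must lie in $\mathrm{At}(\Pi) = I \cup O \cup H$, and every non-empty head must meet $O \cup H$. The atoms in $\mathrm{At_v}(\Pi) = I \cup O$ are called visible.*

From now on, $\Pi_k = \langle R_k, I_k, O_k, H_k\rangle$ for $k = 1, 2$.

**Definition 2.2 (Composition)** *The composition of DLP-functions $\Pi_1$ and $\Pi_2$ is defined if*

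- *(C1) $H_1 \cap \mathrm{At}(\Pi_2) = \emptyset$ and $H_2 \cap \mathrm{At}(\Pi_1) = \emptyset$,*
- *(C2) $O_1 \cap O_2 = \emptyset$, and*
- *(C3) for $k = 1, 2$, each rule of $R_1 \cup R_2$ whose head meets $O_k$ belongs to $R_k$.*

*In that case it is the DLP-function*

$$\Pi_1 \oplus \Pi_2 = \langle R_1 \cup R_2,\ (I_1 \setminus O_2) \cup (I_2 \setminus O_1),\ O_1 \cup O_2,\ H_1 \cup H_2\rangle. \tag{1}$$

Conditions (C1), (C2), and (C3) are items 1–2, 3, and 4–5, respectively, of Definition 2.2 of Janhunen et al. (2009). Condition (C1) alone ensures that the quadruple in (1) is a DLP-function. Its set of atoms is $\mathrm{At}(\Pi_1) \cup \mathrm{At}(\Pi_2)$.

The *positive dependency graph* $\mathrm{DG}^+(\Pi)$ of $\Pi = \langle R, I, O, H\rangle$ has the vertex set $O \cup H$. It has an edge from $q$ to $p$ whenever some rule of $R$ has $q$ in its positive body and $p$ in its head. We write $q \leq p$ if there is a path, possibly of length zero, from $q$ to $p$. Thus $p$ and $q$ lie in the same *strongly connected component* (SCC) iff $p \leq q$ and $q \leq p$.

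**Definition 2.3 (Join)** *The join $\Pi_1 \sqcup \Pi_2$ is defined if $\Pi_1 \oplus \Pi_2$ is defined and no SCC of $\mathrm{DG}^+(\Pi_1 \oplus \Pi_2)$ meets both $O_1$ and $O_2$. In that case $\Pi_1 \sqcup \Pi_2 = \Pi_1 \oplus \Pi_2$.*

## 3. Stable-Model Semantics

A set $N$ of atoms *satisfies* a negation-free rule $A \leftarrow B$ if $B \subseteq N$ implies $A \cap N \neq \emptyset$. For a set $P$ of such rules, $N \models P$ means that $N$ satisfies all of them. The *reduct* of a set $R$ of rules with respect to a set $M$ of atoms is

$$R^M = \{A \leftarrow B \mid A \leftarrow B, {\sim}C \in R \text{ and } C \cap M = \emptyset\}.$$

**Definition 3.1** *A set $M \subseteq \mathrm{At}(\Pi)$ is a stable model of $\Pi = \langle R, I, O, H\rangle$ if $M \models R^M$ and there is no $N \subsetneq M$ with $N \cap I = M \cap I$ and $N \models R^M$. We write $\mathrm{SM}(\Pi)$ for the set of stable models of $\Pi$.*

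We restate this in terms of the atoms removed from $M$, and allow $M$ to contain atoms of other modules.

**Lemma 3.2** *Let $\Pi = \langle R, I, O, H\rangle$ be a DLP-function and $M$ any set of atoms. Then $M \cap \mathrm{At}(\Pi) \in \mathrm{SM}(\Pi)$ if and only if*

1. *$M \models R^M$, and*
2. *every $U \subseteq M$ with $M \setminus U \models R^M$ that meets $\mathrm{At}(\Pi)$ also meets $I$.*

*Proof.* Let $M' = M \cap \mathrm{At}(\Pi)$. Atoms outside $\mathrm{At}(\Pi)$ do not occur in $R$. Hence $M \setminus U \models R^M$ iff $M' \setminus U \models R^{M'}$, for every $U$, including $U = \emptyset$. As $U$ ranges over the subsets of $M$ that meet $\mathrm{At}(\Pi)$ but not $I$, the set $M' \setminus U$ ranges over exactly the proper subsets of $M'$ that agree with $M'$ on $I$. $\square$

## 4. Compositionality

We first prove the module theorem and then examine where its hypotheses are used.

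### 4.1 Module Theorem

**Definition 4.1** *Sets $M_1 \subseteq \mathrm{At}(\Pi_1)$ and $M_2 \subseteq \mathrm{At}(\Pi_2)$ are compatible if $M_1 \cap \mathrm{At_v}(\Pi_2) = M_2 \cap \mathrm{At_v}(\Pi_1)$. The natural join $\mathrm{SM}(\Pi_1) \bowtie \mathrm{SM}(\Pi_2)$ consists of the unions $M_1 \cup M_2$ of compatible $M_1 \in \mathrm{SM}(\Pi_1)$ and $M_2 \in \mathrm{SM}(\Pi_2)$.*

**Theorem 4.2 (Module Theorem of Janhunen et al., 2009)** *Whenever the join of DLP-functions $\Pi_1$ and $\Pi_2$ is defined,*

$$\mathrm{SM}(\Pi_1 \sqcup \Pi_2) = \mathrm{SM}(\Pi_1) \bowtie \mathrm{SM}(\Pi_2).$$

*Proof.* Let $\Pi = \Pi_1 \sqcup \Pi_2 = \langle R, I, O, H\rangle$. By (C1), every atom common to the two modules is visible in both. The compatible pairs are therefore exactly the pairs of projections $M_k = M \cap \mathrm{At}(\Pi_k)$ of sets $M \subseteq \mathrm{At}(\Pi)$. Fix such an $M$. We have to show that

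$$M \in \mathrm{SM}(\Pi) \iff M_1 \in \mathrm{SM}(\Pi_1) \text{ and } M_2 \in \mathrm{SM}(\Pi_2).$$

Since $R^M = R_1^M \cup R_2^M$, either side implies $M \models R^M$, so we assume this. Call a set $U$ a *witness* if

$$\emptyset \neq U \subseteq M \setminus I \quad\text{and}\quad M \setminus U \models R^M.$$

By Definition 3.1, $M \in \mathrm{SM}(\Pi)$ iff there is no witness.

($\Longrightarrow$) Suppose that, say, $M_1 \notin \mathrm{SM}(\Pi_1)$. Then $M \setminus U \models R_1^M$ for some non-empty $U \subseteq M \cap (O_1 \cup H_1)$. By (C1) and (C3), no rule of $R \setminus R_1$ has a head atom in $O_1 \cup H_1$. So the rules of $(R \setminus R_1)^M$ remain satisfied when $U$ is removed from $M$. Thus $U$ is a witness, and $M \notin \mathrm{SM}(\Pi)$.

($\Longleftarrow$) Suppose that $M_1$ and $M_2$ are stable but $M$ is not. Let $U$ be a $\subseteq$-minimal witness.[^1]

*Step 1: $U$ meets both $O_1$ and $O_2$.* By symmetry, assume that $U$ meets $\mathrm{At}(\Pi_1)$. Lemma 3.2 for $\Pi_1$ gives an atom $b \in U \cap I_1$. As $b \notin I$, we have $b \in O_2$ by (1). So $U$ meets $\mathrm{At}(\Pi_2)$, and the same reasoning for $\Pi_2$ gives an atom $a \in U \cap I_2$ with $a \in O_1$.

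*Step 2: $u \leq v$ for all $u, v \in U$.* Fix $v \in U$ and let $V = \{u \in U \mid u \leq v\}$, which contains $v$. If $V \neq U$, then $V$ is not a witness, so some rule $A \leftarrow B$ of $R^M$ has $B \subseteq M \setminus V$ and $A \cap M \subseteq V$. Since $M$ satisfies this rule, there is an atom $p \in A \cap V$. Since $M \setminus U$ satisfies it too but contains no atom of $A$, there is an atom $q \in B \cap U$. Then $q \leq p \leq v$, so $q \in V$, contrary to $B \subseteq M \setminus V$. Hence $V = U$.

Thus $a \in O_1$ and $b \in O_2$ lie in the same SCC, which contradicts Definition 2.3. $\square$

[^1]: A minimal witness exists even if $\mathrm{At}(\Pi)$ is allowed to be infinite. Given any witness, keep one of its atoms together with those of its atoms that occur in $R$. The result is a finite witness.

When the join is undefined, the two steps locate the offending atoms.

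**Example 4.3** *Let*

$$\Pi_1 = \langle \{h \leftarrow b;\ a \leftarrow h\}, \{b\}, \{a\}, \{h\}\rangle \quad\text{and}\quad \Pi_2 = \langle \{b \leftarrow a\}, \{a\}, \{b\}, \emptyset\rangle.$$

*Both projections of $M = \{a, b, h\}$ are stable. However, $M \notin \mathrm{SM}(\Pi_1 \oplus \Pi_2)$, and the only witness is $U = M$. Step 1 finds the input $b$ of $\Pi_1$ and the input $a$ of $\Pi_2$ in $U$. Step 2 shows that $a \leq b$ and $b \leq a$. The hidden atom $h$ lies on the cycle but needs no separate treatment.*

Induction on $n$ gives the version for several modules (Janhunen et al., 2009, Corollary 5.10), where both operators are applied from left to right.

**Corollary 4.4** *If $\Pi_1 \sqcup \cdots \sqcup \Pi_n$ is defined, then its set of stable models is $\mathrm{SM}(\Pi_1) \bowtie \cdots \bowtie \mathrm{SM}(\Pi_n)$.*

### 4.2 The Role of the Interface Conditions

The direction ($\Longrightarrow$) above does not use the dependency graph. The direction ($\Longleftarrow$) uses neither (C2) nor (C3), so it proves slightly more than was claimed.

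**Corollary 4.5** *Let $\Pi_1$ and $\Pi_2$ satisfy (C1), and let $\Pi$ be the quadruple in (1). If no SCC of $\mathrm{DG}^+(\Pi)$ meets both $O_1 \cap I_2$ and $O_2 \cap I_1$, then $\mathrm{SM}(\Pi_1) \bowtie \mathrm{SM}(\Pi_2) \subseteq \mathrm{SM}(\Pi)$.*

*Proof.* The opening paragraph of the proof of Theorem 4.2 and Steps 1 and 2 apply unchanged. If the inclusion failed, they would yield atoms $a \in O_1 \cap I_2$ and $b \in O_2 \cap I_1$ in the same SCC. $\square$

Under these weaker assumptions an SCC need not be contained in $O_1 \cup H_1$ or in $O_2 \cup H_2$. The proof therefore does not rely on that property, even implicitly.

**Example 4.6** *The DLP-functions*

$$\Pi_1 = \langle \{h \leftarrow b;\ a \vee b \leftarrow h\}, \{b\}, \{a\}, \{h\}\rangle \quad\text{and}\quad \Pi_2 = \langle \{b \leftarrow\}, \emptyset, \{b\}, \emptyset\rangle$$

*violate (C3), and the SCC $\{b, h\}$ meets both $H_1$ and $O_2$. Since $O_1 \cap I_2 = \emptyset$, Corollary 4.5 still applies. It shows that the union of $\{b, h\} \in \mathrm{SM}(\Pi_1)$ and $\{b\} \in \mathrm{SM}(\Pi_2)$ is a stable model of the quadruple in (1).*

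## 5. Related Work

Janhunen et al. (2009) first eliminate input atoms by partial evaluation. This lets them transfer the loop-formula theorem of Lee and Lifschitz (2003) to DLP-functions. They then show that completion and loop formulas distribute over joins, deduce the module theorem for negation-free programs, and lift it to the general case through reducts. None of these stages is needed in Section 4.

The closest earlier argument, and the simplest we know, is the proof of symmetric splitting. It originates with Ferraris et al. (2009) and is given in terms of reducts by Harrison and Lifschitz (2016). Babb and Lee (2012) extend symmetric splitting to shared rules and derive the module theorem from it. These results cover first-order or infinitary formulas, which accounts for much of the length of their proofs. For a fair comparison, we specialize that argument to DLP-functions. It then has four parts:

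1. Every SCC is contained in $O_1 \cup H_1$ or in $O_2 \cup H_2$.
2. Hence every witness has a non-empty subset that lies in one of these two sets and does not depend on the rest of the witness (Harrison & Lifschitz, 2016, Lemma 5).
3. Such a subset is again a witness (their Lemma 4).
4. Rules with no head atom in $O_k \cup H_k$ do not affect minimality on that set (their Lemma 6).

Part 1 is a hypothesis of the splitting theorems. For DLP-functions it has to be derived, because Definition 2.3 mentions only output atoms. To do so, one follows a cycle to the edges where it changes modules and applies (C1) and (C3) there. Janhunen et al. (2009) state this property without proof in their conditions (5) and (6), and Babb and Lee (2012) restrict their presentation to modules without hidden atoms.

Our proof keeps the computation behind part 3, in Step 2, and the one behind part 4, in the direction ($\Longrightarrow$). It dispenses with the two graph arguments, parts 1 and 2. They are replaced by the choice of a minimal witness and by Step 1, which applies the definition of stability once to each module.

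We claim no novelty for Step 2. A witness is, apart from the treatment of inputs, a non-empty *unfounded set* contained in $M$ (Leone, Rullo, & Scarcello, 1997). Lee (2005) relates unfounded sets to loops. Gebser et al. (2011) show that minimal non-empty unfounded sets are elementary loops, and in particular strongly connected. The contribution here is Step 1, together with the observation that it connects this fact directly to the definition of a join.

## 6. Conclusion and Discussion

We have proved the module theorem for DLP-functions from the definitions alone. The harder inclusion comes down to two facts about a minimal witness of instability: it contains an output atom of each module, and its atoms depend on one another. These facts contradict the definition of a join as it stands, so there is no need to analyze how components or hidden atoms are distributed over the modules.

Finiteness of the set of rules is used only to obtain a minimal witness. It cannot simply be dropped. Harrison and Lifschitz (2016) show that splitting fails for the acyclic program with the rules $p_n \leftarrow p_{n+1}$ for all integers $n$, divided according to the parity of $n$. Infinite programs call for a stronger condition on the dependency graph, such as theirs.
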